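\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\begin{document}

\title[Dirichlet non-improvable numbers: a short proof]{Dirichlet non-improvable numbers vs well-approximable numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be a positive, non-decreasing, unbounded function of lower order $\tau$ at infinity. Write $G(\Psi)$ for the set of numbers whose continued fraction satisfies $a_na_{n+1}>\Psi(q_n)$ infinitely often, and $\K(\Psi)$ for the set of $1/q^2\Psi(q)$-approximable numbers. A theorem of Bakhtawar--Bos--Hussain states that $G(\Psi)\setminus\K(C\Psi)$ has Hausdorff dimension $2/(\tau+2)$ for every $C>0$. We give a short proof which uses only textbook properties of continued fractions and the definition of Hausdorff measure. Instead of a Cantor set carrying a mass distribution, we construct a single number, by a greedy rule, which escapes a given family of intervals. We also show that the formula fails for every bounded $\Psi$.
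\end{abstract}

\maketitle

\section{Introduction}

The two sets compared in this article both come from attempts to sharpen the following statement.

\begin{thm}[Dirichlet, 1842]
For every real $x$ and every $t>1$, the inequalities $|qx-p|\le 1/t$ and $1\le q<t$ have a solution in integers $p,q$.
\end{thm}

In particular, $|x-p/q|<1/q^2$ always has infinitely many solutions. Strengthening this \emph{asymptotic} statement by a non-decreasing function $\Psi:[1,\infty)\to(0,\infty)$ leads to the set
\[
\K(\Psi):=\Big\{x\in[0,1):\ \Big|x-\frac pq\Big|<\frac1{q^2\Psi(q)}\ \text{ for infinitely many }(p,q)\in\mathbb Z\times\N\Big\},
\]
whose Hausdorff measure theory goes back to Jarn\'ik \cite{Ja}.

To strengthen the \emph{uniform} statement, take a non-increasing function $\psi$ with $t\psi(t)<1$, and call $x$ $\psi$-Dirichlet improvable if $|qx-p|<\psi(t)$, $1\le q<t$ is solvable for all large $t$. Kleinbock--Wadleigh \cite{KW} expressed this property through the partial quotients $a_n(x)$ and the denominators $q_n(x)$ of the convergents. With $\Psi(t)=t\psi(t)/(1-t\psi(t))$, the set of non-improvable numbers in $[0,1)$ contains
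\[
G(\Psi):=\big\{x\in[0,1):\ a_n(x)a_{n+1}(x)>\Psi(q_n(x))\ \text{ for infinitely many }n\in\N\big\}
\]
and is contained in $G(\Psi/4)$.

Every irrational in $\K(3\Psi)$ belongs to $G(\Psi)$. Hussain--Kleinbock--Wadleigh--Wang \cite{HKWW} showed that the two sets obey the same Hausdorff measure criterion, and asked about the size of their difference. The answer is the main theorem of \cite{BBH}.

\begin{thm}[Bakhtawar--Bos--Hussain]\label{main}
For every unbounded non-decreasing function $\Psi:[1,\infty)\to(0,\infty)$ and every $C>0$,
\[
\dimH\big(G(\Psi)\setminus\K(C\Psi)\big)=\frac2{\tau+2},\qquad\text{where }\ \tau=\liminf_{q\to\infty}\frac{\log\Psi(q)}{\log q}\in[0,\infty].
\]
\end{thm}

The word ``unbounded'' does not appear in the statement in \cite{BBH}. It is automatic when $\tau>0$, and we show in Section \ref{S5} that the formula is false for every bounded $\Psi$ and every $C$. So Theorem \ref{main} covers all the cases in which the formula holds.

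In \cite{BBH} the upper bound is quoted from \cite{HKWW}. The lower bound uses a Cantor set built along a sparse sequence, a measure obtained from the pressure function, and case-by-case estimates of lengths, gaps and H\"older exponents. The details are given for $\Psi(q)=q^\tau$ and $C=1$, and the general case is outlined. Li--Wang--Xu \cite{LWX} later studied the difference set for two distinct functions, and Tan--Zhou \cite{TZ} studied its Fourier dimension. For $C>1$ the lower bound can also be read off from the theorems of Bugeaud \cite{Bu} and Bugeaud--Moreira \cite{BM} on exact approximation order. Recent lower bounds for related sets \cite{HSW,HS} again pass through a Cantor set and a measure on it.

The proof given here needs none of these tools or results, and it treats all $\Psi$ and $C$ at once. Given $s<2/(\tau+2)$ and intervals of radii $r_i$ with $\sum r_i^s$ small, we find one point of $G(\Psi)\setminus\K(C\Psi)$ which they miss. We spread a weight proportional to $r_i^s$ around each interval, and choose partial quotients so as to move always to the cylinder with the least weight per unit length. A large product $a_na_{n+1}$ is inserted whenever the remaining weight is small enough to allow it.

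Several ingredients are borrowed. The pattern of partial quotients, namely bounded ones interrupted by a constant followed by one comparable to $\Psi(q_n)$, is that of \cite{BBH}. Bounding dimension from below by finding a point at which a given measure is thin is the idea behind Cutler's duality principles \cite{Cu} and Lutz's gales \cite{Lu}; see \cite{NSV} for gales on continued fractions. Greedy minimisation of a weight is the method of Erd\H{o}s--Selfridge \cite{ES}, and it appears in Diophantine approximation in the potential game of Fishman--Simmons--Urba\'nski \cite[Appendix C]{FSU}. Our contribution is the rule of Section \ref{rule}, in which the weight also decides when the large partial quotients occur, and the short argument that results.

Section \ref{S2} collects the standard facts that we use. The upper bound is proved in Section \ref{S3} and the lower bound in Section \ref{S4}. Section \ref{S5} deals with bounded $\Psi$.

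\medskip
\noindent\textbf{Notation:} $|I|$ is the length of an interval $I$, and $B(y,r)=(y-r,y+r)$. We write $a\ll b$ or $b\gg a$ if $a\le cb$ for a constant $c>0$ independent of the running variables, and $a\asymp b$ if $a\ll b\ll a$.

\section{Preliminaries and auxiliary results}\label{S2}

\subsection{Continued fractions}
The facts quoted without proof in this subsection can be found in \cite{Kh}. The convergents $p_n/q_n$ of an irrational $x=[a_1,a_2,\dots]\in(0,1)$ are the reduced fractions given by $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(0,1)$ and
\[
p_{n+1}=a_{n+1}p_n+p_{n-1},\qquad q_{n+1}=a_{n+1}q_n+q_{n-1}.
\]
They satisfy $|p_nq_{n-1}-p_{n-1}q_n|=1$ and
\begin{equation}\label{approx}
\frac1{(a_{n+1}+2)q_n^2}<\Big|x-\frac{p_n}{q_n}\Big|<\frac1{a_{n+1}q_n^2}.
\end{equation}
Legendre's theorem says that a fraction $p/q$ with $|x-p/q|<1/(2q^2)$ equals a convergent of $x$.

For a \emph{word} $w=(a_1,\dots,a_n)\in\N^n$, $n\ge0$, put $q(w)=q_n$, and let $wa$ denote $w$ followed by $a$. The \emph{cylinder} of $w$ is the closed interval
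\[
I(w):=\Big\{\frac{zp_n+p_{n-1}}{zq_n+q_{n-1}}:\ 1\le z\le\infty\Big\}.
\]
Its irrational points are those whose expansion begins with $w$, and the empty word gives $[0,1]$. The cylinder $I(wa)$ is the part of $I(w)$ where $a\le z\le a+1$. In particular, the cylinders $I(wa)$, $a\in\N$, have disjoint interiors, and consecutive ones are adjacent.

\begin{pro}
For every word $w$ and all $a,M,N\in\N$:
\begin{itemize}
\item[(P$_1$)] $|I(w)|\le q(w)^{-2}$ and $|I(wa)|\le\frac12|I(w)|$;
\smallskip
\item[(P$_2$)] $\frac M{M+2}|I(w)|\le\big|\bigcup_{1\le b\le M}I(wb)\big|\le\frac M{M+1}|I(w)|$;
\smallskip
\item[(P$_3$)] $\big|\bigcup_{N\le b<2N}I(wb)\big|\ge 1/(6Nq(w)^2)$.
\end{itemize}
\end{pro}

\begin{proof}
For integers $1\le k<l$, subtracting endpoints gives
\[
|I(w)|=\frac1{q_n(q_n+q_{n-1})},\qquad
\Big|\bigcup_{k\le b<l}I(wb)\Big|=\frac{l-k}{(kq_n+q_{n-1})(lq_n+q_{n-1})}.
\]
Take $(k,l)=(a,a+1)$, $(1,M+1)$ and $(N,2N)$, and use $0\le q_{n-1}\le q_n$.
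\end{proof}

\begin{lem}\label{notK}
Let $\Psi$ be non-decreasing and unbounded. If $x$ is irrational and $a_{n+1}+2\le C\Psi(q_n)$ for all large $n$, then $x\notin\K(C\Psi)$.
\end{lem}

\begin{proof}
Otherwise $|x-p/q|<1/(Cq^2\Psi(q))$ has solutions with $q\to\infty$. Once $C\Psi(q)\ge2$, Legendre's theorem gives $p/q=p_n/q_n$ with $q_n\le q$. Here $n\to\infty$, because $p/q\to x\notin\mathbb Q$. For large $q$, \eqref{approx} then gives the contradiction
\[
\Big|x-\frac pq\Big|>\frac1{Cq_n^2\Psi(q_n)}\ge\frac1{Cq^2\Psi(q)}.\qedhere
\]
\end{proof}

\subsection{Hausdorff measure and dimension}
For $F\subset\mathbb R$ and $s>0$, set
\[
\mathcal H^s(F):=\lim_{\rho\to0}\ \inf\sum_i|B_i|^s,\qquad \dimH F:=\inf\{s>0:\mathcal H^s(F)=0\},
\]
where the first infimum runs over the countable covers of $F$ by open intervals $B_i$ of length at most $\rho$. Closed intervals give the same value. If $\sum_i|B_i|^s<\infty$ and every point of $F$ lies in infinitely many $B_i$, then $\mathcal H^s(F)=0$, since every tail of the sequence $(B_i)$ covers $F$.

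\section{Proof of Theorem \ref{main}: the upper bound}\label{S3}

The bound $\dimH G(\Psi)\le2/(\tau+2)$ is due to \cite{HKWW}; here is a direct covering argument. We may assume $\tau>0$. Let $0<\eta<\tau$ and $s>2/(2+\eta)$. If $x\in G(\Psi)$, then $a_na_{n+1}>q_n^\eta$ for infinitely many $n$. For these $n$, \eqref{approx} and $q_n\ge a_nq_{n-1}$ give
\[
\Big|x-\frac{p_n}{q_n}\Big|<\frac{a_n}{q_n^{2+\eta}}\le\frac1{a_n^{1+\eta}q_{n-1}^{2+\eta}}.
\]
To each non-empty word $w$ and each $a\in\N$ attach the open interval of radius $a^{-1-\eta}q(w)^{-2-\eta}$ centred at the rational with expansion $wa$. We have just seen that $x$ lies in infinitely many of these intervals. A rational has at most two finite expansions, so at most $2q$ non-empty words have $q(w)=q$. Hence the sum of the $s$-th powers of the radii is at most
\[
2\sum_{q\ge1}q^{1-(2+\eta)s}\sum_{a\ge1}a^{-(1+\eta)s}.
\]
This is finite, because $(2+\eta)s>2$ and therefore also $(1+\eta)s>1$. Thus $\mathcal H^s(G(\Psi))=0$. Letting $s\downarrow2/(2+\eta)$ and then $\eta\uparrow\tau$ proves the upper bound, including the case $\tau=\infty$.

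\section{Proof of Theorem \ref{main}: the lower bound}\label{S4}

We may assume $\tau<\infty$. Fix $0<s<2/(\tau+2)$. Choose a real number $\sigma$, and then an integer $M$, such that
\begin{equation}\label{param}
\frac{(\tau+2)s}2<\sigma<1,\qquad 1+\frac2M\le2^{1-\sigma},\qquad\frac2M<C.
\end{equation}
Note that $s<\sigma<1$. Let $B(y_i,r_i)$ be any countable family of intervals with $\sum_ir_i^s\le1/12$. We shall find a point of $G(\Psi)\setminus\K(C\Psi)$ outside all of them.

\subsection{Construction of the point}\label{rule}
Define the \emph{weight} of an interval $U$ by
\[
W(U):=3\sum_ir_i^{s-1}\,|U\cap B(y_i,2r_i)|.
\]
The weight is monotone, it is additive over intervals with disjoint interiors, and $W([0,1])\le12\sum_ir_i^s\le1$.

For a word $w$, put $N(w):=\lfloor\Psi(q(wM))/M\rfloor+1$ and consider two subintervals of $I(w)$:
\[
S(w):=\bigcup_{1\le a\le M}I(wa),\qquad L(w):=\bigcup_{N(w)\le b<2N(w)}I(wMb).
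\]
Starting from the empty word, repeat the following step for ever.

\medskip
\noindent\textbf{Rule.} \emph{Let $w$ be the current word and $I=I(w)$. If $W(I)\le|L(w)|^s$, put $J=L(w)$ and call the step large. Otherwise put $J=S(w)$ and call the step small. Among the finitely many cylinders in the union defining $J$, choose one, $I'=I(w')$, for which $W(I')/|I'|$ is least. Replace $w$ by $w'$.}
\medskip

The cylinders shrink to an irrational number $x=[a_1,a_2,\dots]$. Below, $I\supset J\supset I'$ always denote the three intervals of one step. A minimum does not exceed a weighted average, so
\begin{equation}\label{avg}
\frac{W(I')}{|I'|}\le\frac{W(J)}{|J|}\le\frac{W(I)}{|J|}.
\end{equation}
At a small step, (P$_2$), \eqref{param} and (P$_1$) give $|I|/|J|\le2^{1-\sigma}\le(|I|/|I'|)^{1-\sigma}$. Inserting this in \eqref{avg}, we get
\begin{equation}\label{small}
\frac{W(I')}{|I'|^\sigma}\le\frac{W(I)}{|I|^\sigma}\qquad\text{at every small step.}
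\end{equation}

\subsection{The point is not covered}

\begin{lem}\label{light}
At every step, $W(I)\le2|J|^s$.
\end{lem}

\begin{proof}
We first check by induction that $W(I)\le|I|^s$. This holds for $I=[0,1]$. A small step preserves it, by \eqref{small} and $\sigma>s$. At a large step, \eqref{avg} and the rule give $W(I')\le|J|^{s-1}|I'|\le|I'|^s$.

The lemma now follows at a small step from $|I|\le2|J|$. At a large step it holds by the rule.
\end{proof}

\begin{lem}\label{miss}
The point $x$ lies in none of the intervals $B(y_i,r_i)$.
\end{lem}

\begin{proof}
Suppose that $x\in B(y_i,r_i)$, and write $r=r_i$. Then $B(x,r)\subset B(y_i,2r)$, so every interval $U$ containing $x$ satisfies
\[
W(U)\ge3r^{s-1}\min\{r,|U|\}.
\]
Since $0<r<1$, there is a step with $|I'|\le r<|I|$. Taking $U=I$, and then taking $U=I'$ and using \eqref{avg}, we obtain
\[
W(I)\ge3r^s\qquad\text{and}\qquad W(I)\ge3r^{s-1}|J|.
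\]
Use the first inequality if $r\ge|J|$ and the second if $r<|J|$. Either way $W(I)\ge3|J|^s$, which contradicts Lemma \ref{light}.
\end{proof}

\subsection{Large steps recur}

\begin{lem}\label{recur}
There are infinitely many large steps.
\end{lem}

\begin{proof}
Suppose not. Then for all large $n$ a small step is taken from $w_n=(a_1,\dots,a_n)$, and so $a_{n+1}\le M$. Hence the numbers $Q_n:=q(w_nM)=Mq_n+q_{n-1}$, which increase to infinity, satisfy $Q_n\asymp q_n\asymp Q_{n+1}$. Also $N(w_n)\ll\Psi(Q_n)$. Using in turn (P$_3$) for the word $w_nM$, the rule, \eqref{small} iterated, and (P$_1$), we find for all large $n$ that
\[
\big(Q_n^2\Psi(Q_n)\big)^{-s}\ll|L(w_n)|^s<W(I(w_n))\ll|I(w_n)|^\sigma\ll Q_n^{-2\sigma}.
\]
Thus $\Psi(Q_n)\gg Q_n^{2\sigma/s-2}$. Every large $q$ lies in some interval $[Q_n,Q_{n+1})$, and then
\[
\Psi(q)\ge\Psi(Q_n)\gg q^{2\sigma/s-2}.
\]
It follows that $\tau\ge2\sigma/s-2$, which contradicts \eqref{param}.
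\end{proof}

\subsection{Conclusion}
Each large step appends two partial quotients $a_n,a_{n+1}$ with
\[
a_n=M,\qquad\frac{\Psi(q_n)}M<a_{n+1}<\frac{2\Psi(q_n)}M+2.
\]
So $x\in G(\Psi)$ by Lemma \ref{recur}. All the other partial quotients are at most $M$. Since $2/M<C$ and $\Psi(q_n)\to\infty$, we have $a_{n+1}+2\le C\Psi(q_n)$ for all large $n$, and Lemma \ref{notK} gives $x\notin\K(C\Psi)$.

By Lemma \ref{miss}, then, no family of intervals with $\sum_ir_i^s\le1/12$ covers $G(\Psi)\setminus\K(C\Psi)$. Therefore
\[
\mathcal H^s\big(G(\Psi)\setminus\K(C\Psi)\big)\ge\frac1{12}\qquad\text{for every }0<s<\frac2{\tau+2},
\]
and Theorem \ref{main} is proved. \qed

\section{Final remarks: the bounded case}\label{S5}

This section is not needed for Theorem \ref{main}; it shows that no valid case has been left out. A bounded $\Psi$ has $\tau=0$, so the formula would give dimension $1$.

\begin{pro}
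If $\Psi$ is bounded and $C>0$, then $\dimH\big(G(\Psi)\setminus\K(C\Psi)\big)<1$.
\end{pro}

\begin{proof}
Take an integer $M\ge2$ with $C\Psi\le M$. By \eqref{approx}, an irrational $x\notin\K(C\Psi)$ has $a_n\le M$ for all large $n$. So $x$ lies in one of the countably many sets $F_w$ of numbers whose expansion begins with the word $w$ and continues with partial quotients at most $M$. Put $s=\log M/\log(M+1)<1$. By concavity and (P$_2$), every word $v$ satisfies
\[
\sum_{a=1}^M|I(va)|^s\le M^{1-s}\Big(\frac M{M+1}|I(v)|\Big)^s=|I(v)|^s.
\]
Iterating this gives $\mathcal H^s(F_w)\le1$ for every $w$, so the dimension is at most $s$.
\end{proof}

\end{document}
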